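\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Pj}{\mathcal{P}}

\begin{document}

\title{Light scattering from many-level systems: The largest T-matrix of a point-dipole with gain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast the T-matrix of a pumped point-dipole can grow with the number $n$ of optical quanta that the dipole is able to store. For every phase-insensitive pump described by a Master equation, whatever the rates and the number of levels, we prove that the linear amplitude gain is at most $\cosh[n\ln(1+\sqrt2)]$. A probe of arbitrary intensity obeys the same bound up to a factor 8. Conversely, we calculate the T-matrix of a dipole built from $n$ two-level systems whose gain exceeds $\frac12 5^{(n-1)/2}$. The largest gain therefore grows exponentially with $n$, with a base between $\sqrt5\approx2.24$ and $1+\sqrt2\approx2.41$.
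\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A scatterer much smaller than the wavelength can be replaced by a point-dipole, and its T-matrix is then the building block of multiple-scattering theory \cite{deVries,Lagendijk}. For a passive dipole, energy conservation limits the size of the T-matrix, however complicated the internal structure may be. A pump removes this limit, and it is natural to ask what takes its place.

Savels, Mosk and Lagendijk \cite{Savels} calculated the T-matrix of a pumped three-level atom. According to their formula, the outgoing dipole wave is at most $5/4$ times as large as the incoming one. The same optimum appears in waveguides, as an amplitude gain of $12.5\%$ in an open line \cite{Astafiev} and of $25\%$ in front of a mirror \cite{Wiegand}. Further work has treated a driven multilevel artificial atom \cite{Aziz}, clusters of two to five atoms \cite{Savels2}, and incoherently pumped atoms and atom pairs \cite{Donaire}. Each of these studies concerns a particular level scheme. The general theory of amplifiers \cite{Caves} relates gain to noise, but does not limit the gain itself.

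The closest general results concern the coherence of a beam, that is, the number of photons in its most populated mode. Baker \textit{et al.} \cite{Baker} proved that it is at most of the order of the fourth power of the mean number of stored quanta, provided that the beam has the statistics of an ideal laser. Ostrowski \textit{et al.} \cite{Ostrowski} recently showed that a cascade of linear amplifiers can make the coherence exponentially large. The idea of obtaining exponential growth from a cascade is found in their work. A linear amplifier, however, can hold any number of quanta, whereas a few atoms cannot.

In this paper, we consider all dipoles with a phase-insensitive pump that hold at most $n$ quanta. We bound their T-matrix by a function of $n$ alone, with no condition on the emitted light. To our knowledge, no such bound has been given before. We also construct a dipole whose gain grows exponentially with $n$, with a base within $8\%$ of that of the bound.

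The paper proceeds as follows. Section II introduces the Master equation and the T-matrix that follows from it. The upper bound is derived in Section III. In Section IV we calculate the T-matrix of a dipole with exponentially large gain, which completes our key result. Section V discusses the consequences for cross-sections and for clusters of atoms.

\section{\label{sec:Master}Master equation of a pumped many-level system}

We consider a system with an arbitrary finite number of levels. An operator $Q$, with eigenvalues in $\{0,1,\dots,n\}$, counts the stored optical quanta. Its eigenvalues may be arbitrarily degenerate. We say that an operator $X$ has charge $q$ if $[Q,X]=qX$, and call it neutral if $q=0$.

We put $\hbar=1$ and work in the frame rotating at the probe frequency $\omega=ck$. In the Heisenberg picture, the Master equation is generated by
\begin{align}
\Li X&=i[H,X]+\sum_j\Di[L_j]X+\sum_\alpha\Di[J_\alpha]X,\label{master}\\
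\Di[C]X&\equiv C^\dagger XC-\tfrac12\bigl(C^\dagger CX+XC^\dagger C\bigr).\nonumber
\end{align}
The operators $L_j$ describe emission into the radiation channels near $\omega$. For a point-dipole there are three, equal to $(k^3/3\pi\varepsilon_0)^{1/2}$ times the lowering parts of the components of the dipole operator. We allow any finite number of channels. The operators $J_\alpha$ describe the pump and all other dissipation. We make two assumptions.
\begin{enumerate}
\item[(i)] The pump is \textit{phase-insensitive}: $H$ is neutral, every $L_j$ has charge $-1$, and every $J_\alpha$ has a definite charge.
\item[(ii)] The system \textit{relaxes}: zero is a simple eigenvalue of $\Li$, and all other eigenvalues have a negative real part.
\end{enumerate}
Assumption (i) means that the pump supplies no phase reference at the probe frequency. It allows for pump lasers on other transitions. In the atom of Ref.~\cite{Savels}, for instance, a laser drives $a\leftrightarrow b$, level $b$ decays to $c$, and the probe acts on $a\leftrightarrow c$. With $Q=\ket c\bra c$, the laser coupling is neutral and the decay of $b$ has charge $+1$.

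Since $\Li$ preserves charge, the unique steady state $\rho$ commutes with $Q$. Operators of nonzero charge therefore have zero average in it.

A coherent probe with amplitudes $\beta_j$, normalized so that $|\bm\beta|^2$ is the photon flux, changes the generator and produces outgoing amplitudes according to \cite{Collett}
\begin{align}
\Li_\beta X&=\Li X+\sum_j\bigl(\beta_j[L_j^\dagger,X]+\beta_j^*[X,L_j]\bigr),\\
\beta_j^{\rm out}&=\beta_j+\av{L_j}.
\end{align}
Let $K_i$ be the unique operator of charge $-1$ that solves
\begin{align}
\Li K_i=-L_i.\label{K}
\end{align}
Expanding the steady-state condition $\av{\Li_\beta K_i}=0$ to first order in the probe gives $\bm\beta^{\rm out}=\mathsf r\,\bm\beta$, with
\begin{align}
r_{ij}=\delta_{ij}+{\rm Tr}\bigl(\rho\,[L_j^\dagger,K_i]\bigr).\label{r}
\end{align}
For a dipole at the origin, the polarizability is $3\pi(\mathsf r-1)/ik^3$, and the T-matrix is $\mathsf t\,\delta(\bm r)\delta(\bm r-\bm r')$ with
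\begin{align}
\mathsf t=\frac{3\pi i}{k}\,(\mathsf r-1).\label{t}
\end{align}

As a check, we take $L=\sqrt\Gamma\,\ket a\bra c$ and $J=\sqrt{W\Gamma}\,\ket c\bra a$, which is the three-level atom with level $b$ eliminated. For a probe detuning $\Delta$ we find
\begin{align}
t=\frac{3\pi}{k}\,\frac{1-W}{1+W}\,\frac{\Gamma}{\Delta+\frac i2\Gamma(1+W)},\label{savels}
\end{align}
in agreement with Ref.~\cite{Savels}. The largest value of $|r|$ is $5/4$, reached at $W=3$ and $\Delta=0$.

The amplitude gain of a general system is the operator norm $\|\mathsf r\|$. We denote by $G_n$ its supremum over all systems that satisfy (i) and (ii) and store at most $n$ quanta. The number of levels and the ratios of the rates are unrestricted, so it is not obvious that $G_n$ is finite.

\section{\label{sec:upper}Derivation of the upper bound on the T-matrix}

Once all pump events are known, the times at which photons leave the dipole fix the number of stored quanta at every moment. This number must stay between $0$ and $n$. We first show that such a restriction limits the amplitude of the outgoing field, and then return to the Master equation.

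Consider a sequence of steps $m=1,\dots,M$. Each is either a pump step, which carries a given integer $\delta_m$, or an emission step, which carries a two-state mode with annihilation operator $a_m=\ket0\bra1$. A basis state of the modes is a string $x$ of occupation numbers $x_m\in\{0,1\}$. We put $x_m=0$ at pump steps and $\delta_m=0$ at emission steps. For a given integer $h_0$, each string defines a path
\begin{align}
h_s(x)=h_0+\sum_{m\le s}(\delta_m-x_m),\qquad s=0,\dots,M.
\end{align}
We say that a vector $\psi=\sum_x\psi(x)\ket x$ has \textit{width} $n$ if there is an integer $p$ such that $p\le h_s(x)\le p+n$ for all $s$ whenever $\psi(x)\neq0$. We write $b(f)=\sum_mf_ma_m$ and $\|f\|^2=\sum_m|f_m|^2$, and define
\begin{align}
\xi\equiv\ln(1+\sqrt2),\qquad\sinh\xi=1,\qquad\cosh\xi=\sqrt2.
\end{align}
We will prove that every vector of width $n$ satisfies
\begin{subequations}
\label{count}
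\begin{align}
\|b(f)\psi\|&\le\sinh(n\xi)\,\|f\|\,\|\psi\|,\label{counta}\\
\|b(f)^\dagger\psi\|&\le\cosh(n\xi)\,\|f\|\,\|\psi\|.\label{countb}
\end{align}
\end{subequations}

The second inequality follows from the first, because
\begin{align*}
[b(f),b(f)^\dagger]=\sum_m|f_m|^2(1-2a_m^\dagger a_m)\le\|f\|^2.
\end{align*}
We prove the first by induction on $n$. For $n=0$ the path is constant, no mode is occupied, and $b(f)\psi=0$.

Let $n\ge1$, and assume (\ref{count}) for width $n-1$. This assumption can also be used locally. For an interval of times $R=\{s_1,\dots,s_2\}$, let $f_R$ be the restriction of $f$ to the steps $s_1<m\le s_2$. The operator $b(f_R)$ does not act on the other modes, so we may fix their occupations. Hence (\ref{count}) holds with $f_R$ and $n-1$ for any vector that has width $n-1$ at the times in $R$.

We take $p=0$, and estimate, for an arbitrary vector $\phi$,
\begin{align}
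\bra\phi b(f)\ket\psi=\sum_{(x,m)}f_m\,\phi(y)^*\,\psi(x).\label{pairs}
\end{align}
The sum runs over all pairs with $\psi(x)\ne0$ and $x_m=1$, and $y$ is the string $x$ with photon $m$ removed. Replacing all entries by their moduli, we may assume that $f$, $\phi$ and $\psi$ are nonnegative.

We divide each path $h=h(x)$ into runs, as in the upcrossing argument of martingale theory \cite{Doob}. A time is \textit{extreme} if $h$ equals $0$ or $n$ there. A time $s$ is \textit{high} if the latest extreme time $s'\le s$ exists and has $h_{s'}=n$. Otherwise it is \textit{low}. A high (low) run is a maximal interval of high (low) times. On a high run $1\le h\le n$, and on a low run $0\le h\le n-1$.

Each pair $(x,m)$ has $h_m=h_{m-1}-1$. We assign it to one of three classes, and attach to it an interval $R$ that contains both $m-1$ and $m$.
\begin{enumerate}
\item The time $m-1$ is low. Then $m$ is low as well, and $R$ is their low run.
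\item The time $m-1$ is high, and the first extreme time $s\ge m$ either has $h_s=n$ or does not exist. Then $m$ is high as well, and $R$ is their high run.
\item The time $m-1$ is high, and the first extreme time $s\ge m$ has $h_s=0$. Then $R$ is the high run of $m-1$ together with the low run that follows it.
\end{enumerate}

The essential point is that, within each class, \textit{$R$ is determined by $y$ alone}. To see this, note that the path $\eta=h(y)$ is
\begin{align}
\eta_s=h_s\quad(s<m),\qquad\eta_s=h_s+1\quad(s\ge m).
\end{align}
Let $s_-$ be the last time with $\eta=0$, or $-1$ if there is none. Let $s_+$ be the first time with $\eta=n+1$, or $M+1$ if there is none. Both depend only on $y$, and $s_-<m\le s_+$. In terms of $h$, the time $s_-$ is the last zero before $m$, and $s_+$ is the first visit to $n$ from $m$ on. We can now read off $R$ from $\eta$.
\begin{itemize}
\item In class 1, $R$ ends at $s_+-1$. If $s_-=-1$, it begins at time $0$. Otherwise it begins where the low run of $s_-$ begins, which is decided by $\eta_0,\dots,\eta_{s_-}$.
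\item In class 2, $R$ begins at the first time after $s_-$ with $\eta=n$. It ends just before the first time after $s_+$ with $\eta=1$, or at $M$ if there is none.
\item In class 3, $R$ begins as in class 2, and ends at $s_+-1$.
\end{itemize}
In class 3 the interval lies strictly between $s_-$ and $s_+$, so that
\begin{align}
1\le\eta_s\le n\qquad(s\in R,\ \text{class 3}).\label{narrow}
\end{align}

Let $\phi_{i,R}$ and $\psi_{i,R}$ be the restrictions of $\phi$ and $\psi$ to the strings $y$ and $x$ that occur in a pair of class $i$ with interval $R$. All terms of (\ref{pairs}) are nonnegative, so class $i$ contributes at most
\begin{align}
\Sigma_i=\sum_R\bra{\phi_{i,R}}b(f_R)\ket{\psi_{i,R}}.
\end{align}
Because $y$ determines $R$, we have
\begin{align}
\sum_R\|\phi_{i,R}\|^2\le\|\phi\|^2\qquad(i=1,2,3).\label{phisum}
\end{align}
For a given $x$, the intervals of classes 1 and 2 taken together are disjoint, and so are those of class 3. Therefore
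\begin{subequations}
\label{psisum}
\begin{align}
\sum_{i=1,2}\sum_R\|f_R\|^2\|\psi_{i,R}\|^2&\le\|f\|^2\|\psi\|^2,\\
\sum_R\|f_R\|^2\|\psi_{3,R}\|^2&\le\|f\|^2\|\psi\|^2.
\end{align}
\end{subequations}

In classes 1 and 2 the vector $\psi_{i,R}$ has width $n-1$ on $R$, and we apply (\ref{counta}) to it. In class 3 the vector $\phi_{3,R}$ has width $n-1$ on $R$ by (\ref{narrow}), and we apply (\ref{countb}) to it. The Cauchy--Schwarz inequality, with (\ref{phisum}) and (\ref{psisum}), then gives
\begin{subequations}
\label{classes}
\begin{align}
\Sigma_1+\Sigma_2&\le\sqrt2\,\sinh[(n-1)\xi]\,\|f\|\|\phi\|\|\psi\|,\\
\Sigma_3&\le\cosh[(n-1)\xi]\,\|f\|\|\phi\|\|\psi\|.
\end{align}
\end{subequations}
The two coefficients add up to $\sinh(n\xi)$. This completes the proof of (\ref{count}).

We now apply (\ref{count}) to the Master equation. Unitary mixing of the $L_j$ leaves (\ref{master}) unchanged, so it is enough to bound the output in channel 1. We cut a time interval of length $\Theta$ into slices of length $\tau$, and use the standard repeated-interaction form of the dynamics \cite{Attal}. In each slice, the system first undergoes the operation with Kraus operators
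\begin{align}
e^{-i\tau H}\Bigl(1-\tau\sum_\alpha J_\alpha^\dagger J_\alpha\Bigr)^{1/2},\qquad\sqrt\tau J_\alpha,
\end{align}
each of which has a definite charge. Then, for each channel $j$, a fresh two-state mode arrives in the normalized state proportional to $\ket0+\sqrt\tau\beta_j\ket1$. It interacts with the system through $\exp[\sqrt\tau(L_ja^\dagger-L_j^\dagger a)]$ and leaves.

Expanding in $\sqrt\tau$, one slice acts on the system as $1+\tau\Li_\beta+O(\tau^2)$, and a departing mode has $\av a=\sqrt\tau\beta_j^{\rm out}+O(\tau^{3/2})$. Let $b=b(f)$, with $f_m=\sqrt{\tau/\Theta}$ on the modes of channel 1. Then $\|f\|=1$, and
\begin{align}
\lim_{\tau\to0}\av b=\sqrt\Theta\;\overline{\beta_1^{\rm out}},\label{limit}
\end{align}
where the bar denotes the time average over the interval.

We write the initial state of the system as a mixture of pure states. We keep a record of the initial pure state, the Kraus operators, the photon numbers leaving in the channels $j\ne1$, and the final state of the system in an eigenbasis of $Q$. Keeping this record does not affect $\av b$. Let $\Psi$ be the joint vector of the record and the outgoing modes of channel 1. We decompose it as $\Psi=\sum_N\Psi_N$, according to the total number $N$ of incident photons.

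Let $h$ be the sum of $Q$ and the number of photons in all modes that have not yet left. The unitary interactions conserve $h$. A Kraus operator, or the departure of a mode with $j\neq1$, changes $h$ by an integer fixed by the record, and is thus a pump step. The departure of a mode of channel 1 is an emission step. Since $0\le h\le n+N$, the part of $\Psi_N$ with a given record and a given initial value $q$ of $Q$ has width $n+N$.

For a given record, $q+N$ fixes the number of outgoing photons in channel 1. Parts of $\Psi_N$ with different $q$ are therefore orthogonal, and remain so after $b$ or $b^\dagger$ is applied. Using $\cosh[(n+N)\xi]\le e^{N\xi}\cosh(n\xi)$, we obtain from (\ref{count})
\begin{align}
\|b\Psi_N\|,\ \|b^\dagger\Psi_N\|\le\cosh(n\xi)\,e^{N\xi}\sqrt{P_N},\label{PsiN}
\end{align}
where $P_N=\|\Psi_N\|^2$ is the probability of $N$ incident photons. Its generating function $\sum_NP_Nz^N$ is the product over all modes of $(1+z\tau|\beta_j|^2)/(1+\tau|\beta_j|^2)$. With $\nu=|\bm\beta|^2\Theta$, it follows that
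\begin{align}
P_{N+1}\le\nu P_N,\qquad\sum_NP_Nz^N\le e^{(z-1)\nu}\quad(z\ge1).\label{PN}
\end{align}

For a weak probe we start from the steady state $\rho$, which is a mixture of eigenstates of $Q$. The record then includes $q$, so $b$ connects $\Psi_{N+1}$ only to $\Psi_N$. Hence
\begin{align}
|\av b|\le\sum_N\|b^\dagger\Psi_N\|\sqrt{P_{N+1}}\le\cosh(n\xi)\sqrt\nu\,e^{\sqrt2\nu}.
\end{align}
Together with (\ref{limit}), this gives
\begin{align}
\bigl|\overline{\beta_1^{\rm out}}\bigr|\le\cosh(n\xi)\,|\bm\beta|\,e^{\sqrt2|\bm\beta|^2\Theta}.
\end{align}
We divide by $|\bm\beta|$ and let the probe strength go to zero at fixed $\Theta$. We then let $\Theta\to\infty$. By assumption (ii), the time-averaged linear response tends to (\ref{r}), and we find
\begin{align}
\|\mathsf r\|\le\cosh(n\xi).\label{upper}
\end{align}

For a probe of arbitrary intensity we start from any steady state of $\Li_\beta$. The triangle inequality, followed by the Cauchy--Schwarz inequality with weights $2^{-N}$, gives
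\begin{align}
|\av b|&\le\cosh(n\xi)\sum_Ne^{N\xi}\sqrt{P_N}\nonumber\\
&\le\sqrt2\cosh(n\xi)\exp\bigl[\tfrac12(2e^{2\xi}-1)\nu\bigr].
\end{align}
Here $2e^{2\xi}-1=5+4\sqrt2$, and we are free to choose $\Theta$ such that $\nu=1/(5+4\sqrt2)$. Since $2e(5+4\sqrt2)<64$, every steady state satisfies
\begin{align}
|\bm\beta^{\rm out}|\le8\cosh(n\xi)\,|\bm\beta|.\label{strong}
\end{align}
Assumption (ii) is not needed for this last bound.

\section{\label{sec:lower}Derivation of the T-matrix for a dipole with exponential gain}

We build a dipole by adding two-level systems one at a time, each much slower than the previous ones. Suppose that we have a system that satisfies (i) and (ii), with one radiative operator $L$ and one pump operator $J$ of charge $+1$. With $K$ given by (\ref{K}), we define the neutral operators
\begin{align}
F=1+[L^\dagger,K],\qquad E=[K,J],
\end{align}
and the nonnegative numbers $A$ and $B$ by
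\begin{align}
A^2=\av{E^\dagger E},\qquad B^2=\av{FF^\dagger}.
\end{align}
An ordinary probe measures only the average $r=\av F$. A signal that enters through a neutral operator $V$ produces the response $\av{FV}$ instead, which can be much larger. Likewise, a signal that enters the pump channel through a neutral operator $U$ produces the response $\av{U^\dagger E}$. We choose
\begin{align}
V=F^\dagger/B,\qquad U=E/A,
\end{align}
so that $\av{V^\dagger V}=\av{U^\dagger U}=1$, $\av{FV}=B$ and $\av{U^\dagger E}=A$. The starting point is the trivial system with one level and $H=L=J=0$. It has $A=0$ and $B=1$, and for it we take $U=1$.

The new two-level system has raising and lowering operators $S^\pm$, and we write $S^z=[S^+,S^-]$. It stores one more quantum, $Q'=Q+S^+S^-$. For small $\epsilon>0$ we define
\begin{subequations}
\label{layer}
\begin{align}
L'&=L+\epsilon VS^-,\\
J'&=J+\epsilon US^+,\\
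H'&=H+\tfrac{i\epsilon}2\bigl(S^+V^\dagger L+S^-U^\dagger J-{\rm h.c.}\bigr).
\end{align}
\end{subequations}
These operators satisfy (i). For $V=U=1$ they describe the usual cascade \cite{Cascade}, in both channels at once. The generator becomes $\Li'=\Li+\epsilon\Li^{(1)}+\epsilon^2\Li^{(2)}$, with
\begin{subequations}
\label{expansion}
\begin{align}
\Li^{(1)}X&=[L^\dagger,X]VS^-+S^+V^\dagger[X,L]\nonumber\\
&\quad+[J^\dagger,X]US^++S^-U^\dagger[X,J],\\
\Li^{(2)}&=\Di[VS^-]+\Di[US^+].
\end{align}
\end{subequations}

In the Appendix we show that the enlarged system relaxes for small $\epsilon$. As $\epsilon\to0$, its steady state tends to the product of $\rho$ and the maximally mixed state of the new two-level system, and
\begin{align}
K'=\frac{\kappa}{\epsilon}S^-+Y,\qquad\kappa\to A+B,\qquad Y\to K.\label{Kprime}
\end{align}
The large first term commutes with $L^\dagger$ and with $J$. Therefore
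\begin{subequations}
\begin{align}
F'&=1+[L'^\dagger,K']\to V^\dagger\bigl[B+(A+B)S^z\bigr],\\
E'&=[K',J']\to U\bigl[A-(A+B)S^z\bigr].
\end{align}
\end{subequations}
Averaging the squares, with $\av{S^z}\to0$ and $(S^z)^2=1$, leads to the recursion
\begin{subequations}
\label{recursion}
\begin{align}
A_{n+1}^2&=A_n^2+(A_n+B_n)^2,&A_0&=0,\\
B_{n+1}^2&=B_n^2+(A_n+B_n)^2,&B_0&=1.
\end{align}
\end{subequations}
The recursion is continuous. By choosing the successive values of $\epsilon$ small enough, we thus obtain a relaxing system with $n$ quanta whose $A$ and $B$ are arbitrarily close to $A_n$ and $B_n$. From (\ref{recursion}) we have $B_n^2=A_n^2+1$, and hence $A_{n+1}^2\ge5A_n^2+1$. It follows that
\begin{align}
B_n^2\ge\tfrac14(5^n+3).\label{Bn}
\end{align}

It remains to let an ordinary probe enter through $V$. We take the system with $n-1$ quanta and add a last two-level system, which is not pumped. We omit the terms with $U$ from (\ref{layer}), and use two polarizations of the dipole,
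\begin{align}
L_1=L+\epsilon VS^-,\qquad L_2=\epsilon S^-.\label{last}
\end{align}
The Appendix shows that this system also relaxes, that $\av{S^z}\to-1$, and that $K_i=\kappa_iS^-/\epsilon+Y_i$ with
\begin{align}
\kappa_1\to B,\quad Y_1\to K,\quad\kappa_2\to1,\quad Y_2\to0.\label{Klast}
\end{align}
Substituting in (\ref{r}) and (\ref{t}), we arrive at the T-matrix
\begin{align}
\mathsf t\to-\frac{3\pi i}{k}
\begin{pmatrix}1&B\\ \av{V^\dagger}&1\end{pmatrix},\qquad|\av{V^\dagger}|\le1,\label{tfinal}
\end{align}
in which $B$ can be made arbitrarily close to $B_{n-1}$. A probe with polarization 2 is thus amplified by a factor $B$ and leaves with polarization 1. Combining (\ref{upper}), (\ref{Bn}) and (\ref{tfinal}), we have for all $n\ge1$
\begin{align}
\boxed{\ \tfrac12\,5^{(n-1)/2}<B_{n-1}\le G_n\le\cosh(n\xi).\ }\label{key}
\end{align}
The bounds (\ref{key}), the T-matrix (\ref{tfinal}) and the nonlinear bound (\ref{strong}) form our key result.

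\section{\label{sec:properties}Properties of the T-matrix for a dipole with $n$ quanta}

According to (\ref{key}), all limit points of $G_n^{1/n}$ lie between $\sqrt5$ and $1+\sqrt2$. The two bounds are close because they come from nearly the same recursion. One more quantum turns $A^2$ into
\begin{align*}
2A^2+2AB+B^2
\end{align*}
in the construction. In the upper bound (\ref{classes}), with $A$ and $B$ standing for the hyperbolic sine and cosine, it turns $A^2$ into
\begin{align*}
2A^2+2\sqrt2AB+B^2.
\end{align*}
We have not closed this gap, and we do not claim that either bound is exact at a fixed $n$.

\begin{table}[t]
\caption{\label{table}The gain $(5/4)^n$ of a cascade of three-level atoms, the gain $B_{n-1}$ of the dipole of Section IV, and the upper bound. The first two are limiting values, rounded down.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$&$(5/4)^n$&$B_{n-1}$&$\cosh(n\xi)$\\ \hline
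1&1.25&1&$\sqrt2$\\
2&1.56&1.41&3\\
3&1.95&2.79&$5\sqrt2$\\
4&2.44&6.09&17\\
5&3.05&13.5&$29\sqrt2$\\
6&3.81&30.2&99\\
7&4.76&67.6&$169\sqrt2$\\
8&5.96&151&577
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{table} shows that the bounds already fix the required number of quanta rather precisely. An amplitude gain of 10 needs at least four quanta, and five suffice. An amplitude gain of 100 needs at least seven, and eight suffice.

It is instructive to compare with the atoms of Eq.~(\ref{savels}). We take $V=1$, omit the terms with $U$, and give each new atom a pump operator $\epsilon\sqrt WS^+$ of its own. This describes atoms with widely different linewidths along a one-way waveguide. The Appendix then gives $\kappa\to2r/(1+W)$ and $\av{S^z}\to(W-1)/(W+1)$, so that
\begin{align}
r'\to r\Bigl[1+\frac{2(W-1)}{(1+W)^2}\Bigr].
\end{align}
The single-atom gains multiply, and $n$ such atoms approach $(5/4)^n$. The dipole of Section IV raises the base from $5/4$ to $\sqrt5$. It does so by sharing the pump channel, and by letting the emission of each slow system depend on the state of the faster ones.

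Next, we turn to the cross-sections. For a weak probe with unit polarization vector $\bm u$, they are
\begin{align}
\sigma_{sca}=\frac{|\mathsf t\bm u|^2}{6\pi},\qquad\sigma_{ext}=-\frac{{\rm Im}(\bm u^\dagger\mathsf t\bm u)}{k}.
\end{align}
In terms of the resonant cross-section $\sigma_0=6\pi/k^2$ of a passive dipole, Eq.~(\ref{upper}) gives
\begin{subequations}
\begin{align}
\sigma_{sca}&\le\sigma_0\cosh^4(n\xi/2),\\
-\sigma_{ext}&\le\sigma_0\sinh^2(n\xi/2).
\end{align}
\end{subequations}
For the three-level atom, $\sigma_{sca}\le\sigma_0$ and $-\sigma_{ext}\le\sigma_0/8$. For the T-matrix (\ref{tfinal}), polarization 2 gives $\sigma_{sca}=\sigma_0(1+B^2)/4$. An equal superposition of both polarizations, with a suitable phase, gives $-\sigma_{ext}\ge\sigma_0(B-3)/4$. A pump can therefore make both the elastic scattering cross-section and the gain cross-section exponentially large.

The upper bound also applies to multiple scattering. Consider $n$ pumped three-level atoms at arbitrary positions, in the Born--Markov approximation. Their dipole-dipole Hamiltonian is neutral, and their collective decay is described by finitely many operators of charge $-1$. If the cluster relaxes, its exact scattering matrix thus obeys (\ref{upper}), uniformly in the geometry, the detunings and the pump rates.

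A coupled-dipole calculation based on (\ref{savels}) has no such property. Take $n$ identical atoms, coupled equally to one channel, with no exchange Hamiltonian. In that approximation each atom is driven by the probe plus half of the mean amplitudes emitted by the others. With $g$ the value of $r-1$ for one atom, this gives
\begin{align}
r=1+\frac{ng}{1-\frac12(n-1)g}.
\end{align}
At the optimum $g=1/4$, this expression diverges for nine atoms. The exact gain of nine atoms, by contrast, never exceeds $\cosh(9\xi)=985\sqrt2$, however the parameters are tuned.

Without a probe, (\ref{counta}) shows that no outgoing wave packet contains more than $\sinh^2(n\xi)$ photons on average. Under a strict limit on the number of stored quanta, the coherence studied in Refs.~\cite{Baker,Ostrowski} can therefore grow at most exponentially, whatever the statistics of the beam.

Finally, we note the limits of these results. Assumption (i) excludes a pump laser that drives the probed transition itself, as in Mollow gain \cite{Mollow} or in the experiment of Ref.~\cite{Aziz}. The dipole of Section IV needs engineered many-body couplings and widely separated rates, so its gain is confined to a narrow band. It shows what the Master equation allows, and is not meant as an experimental proposal.

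\section{\label{sec:summary}Summary}

We have asked how strongly a point-dipole with a phase-insensitive pump can scatter and amplify light. The number $n$ of quanta that it can store is enough to bound its T-matrix, at any probe intensity and for any internal structure. An explicit dipole made of $n$ two-level systems shows that the exponential growth of this bound is real. The base of the growth lies between $\sqrt5$ and $1+\sqrt2$.

\appendix
\section{Expansion of the Master equation in the slow coupling}

This appendix derives the limits used in Sections IV and V. We treat the three ways of adding a two-level system together. In each case $\Li'=\Li+\epsilon\Li^{(1)}+\epsilon^2\Li^{(2)}$, where $\Li$ acts only on the old system. The term $\Li^{(1)}$ is given by (\ref{expansion}), without the terms in $U$ where these are omitted.

Let $\Pj X$ be the partial average of $X$ over the old system in the state $\rho$. By (ii), $\Pj$ projects on the kernel of $\Li$, which consists of the operators $Z$ of the new two-level system alone. Moreover, $\Pj\Li=0$, and $\Li$ is invertible on the kernel of $\Pj$. Every such $Z$ commutes with $L$, $J$ and their adjoints, so that
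\begin{align}
\Li^{(1)}Z=0,\qquad\Pj\Li^{(2)}Z=\gamma\Di[S^-]Z+w\Di[S^+]Z.\label{reduced}
\end{align}
Here $(\gamma,w)$ equals $(1,1)$ for (\ref{layer}), $(2,0)$ for (\ref{last}), and $(1,W)$ for the cascade of Section V. The reduced generator in (\ref{reduced}) has the eigenvalues $0$, $-(\gamma+w)/2$ (twice, on $S^\pm$) and $-(\gamma+w)$. Its steady state is diagonal, with $\av{S^z}=(w-\gamma)/(w+\gamma)$.

\textit{Relaxation.} The nonzero eigenvalues of $\Li$ stay in the open left half-plane for small $\epsilon$. The eigenvalue zero is semisimple and fourfold degenerate, and is not split in first order. By degenerate perturbation theory \cite{Kato}, it splits into $\epsilon^2[\mu+o(1)]$, where $\mu$ runs over the eigenvalues of
\begin{align}
\Pj\Li^{(2)}\Pj-\Pj\Li^{(1)}\Li^{-1}(1-\Pj)\Li^{(1)}\Pj.
\end{align}
The second term vanishes by (\ref{reduced}). Three of the four eigenvalues therefore have a negative real part. The fourth is exactly zero, because $\Li'1=0$. Hence the enlarged system satisfies (ii).

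\textit{Steady state.} Any limit point of the steady state $\rho'$ as $\epsilon\to0$ is stationary under $\Li$, and so has the form $\rho\otimes\rho_S$. The exact relation ${\rm Tr}(\rho'\Li'Z)=0$ reduces to ${\rm Tr}(\rho'\Li^{(2)}Z)=0$. In the limit, this shows that $\rho_S$ is the steady state of the reduced generator.

\textit{Response.} Any operator of charge $-1$ can be written uniquely as $K'=\kappa S^-/\epsilon+Y$, where $Y$ has charge $-1$ and $\Pj Y=0$. The equation $\Li'K'=-L-\epsilon VS^-$ becomes
\begin{align}
\Li Y+\epsilon\bigl(\kappa\Li^{(2)}S^-+\Li^{(1)}Y+\epsilon\Li^{(2)}Y\bigr)=-L-\epsilon VS^-.
\end{align}
We apply $1-\Pj$ and $\Pj/\epsilon$ to it, and use $\Pj L=0$. This gives a finite linear system for $(Y,\kappa)$ whose coefficients are polynomials in $\epsilon$. At $\epsilon=0$ it reads
\begin{subequations}
\label{triangular}
\begin{align}
\Li Y&=-L,\\
\tfrac12(\gamma+w)\kappa S^-&=\av VS^-+\Pj\Li^{(1)}Y.
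\end{align}
\end{subequations}
This system is triangular and invertible, so the solution is continuous at $\epsilon=0$. The first equation gives $Y=K$. In $\Pj\Li^{(1)}K$, the coefficients of $S^+$ are the averages of $V^\dagger[K,L]$ and $[J^\dagger,K]U$. Both operators have charge $-2$, so these averages vanish. The remaining terms give
\begin{align}
\tfrac12(\gamma+w)\kappa=\av{FV}+\av{U^\dagger E},
\end{align}
where the last term is absent if $U$ is omitted.

We thus find $\kappa=A+B$ for (\ref{layer}), $\kappa_1=B$ for (\ref{last}), and $\kappa=2r/(1+W)$ for the cascade. For $K_2$ the source is $-\epsilon S^-$. The same system (\ref{triangular}) then holds with $L$ replaced by $0$ and $\av V$ by $1$, which gives $Y_2=0$ and $\kappa_2=1$. This proves (\ref{Kprime}) and (\ref{Klast}).

\end{document}
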